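\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\oo}{\omega}
\newcommand{\ee}{\epsilon}
\newcommand{\te}{\theta}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\pbp}{\frac{\sqrt{-1}}{2}\partial\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Fut}{Fut}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Properness of the $K$-energy]{A short proof of Li-Shi's criteria for the properness of the $K$-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

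\begin{document}

\begin{abstract}
In this note we reprove two theorems of Li-Shi on the properness of the $K$-energy and of the modified $K$-energy, without solving the $J$-equation. The lower bound of the $\hat J$ functional comes from a single differential inequality along the $J$-flow. We also show that the hypotheses of the second theorem force the extremal vector field to vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the properness criteria of Li-Shi \cite{LS}, which grew out of the works of Chen \cite{Chen1}, Song-Weinkove \cite{SW} and Li-Shi-Yao \cite{LSY}. Let $(M,\chi_0)$ be a compact connected K\"ahler manifold of dimension $n$. For K\"ahler forms $\oo$ and $\chi\in[\chi_0]$, consider the cone condition\footnote{For $n=1$ the term with the factor $n-1$ is absent.}
\begin{equation}\label{eq:cone}
nc\,\chi^{n-1}-(n-1)\,\oo\wedge\chi^{n-2}>0,\qquad
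c=c(\oo):=\frac{[\oo]\cdot[\chi_0]^{n-1}}{[\chi_0]^n}.
\end{equation}
Song-Weinkove proved that (\ref{eq:cone}) with $\oo\in-\pi c_1(M)$ makes the $K$-energy proper, and they raised the question of the non-strict inequality. Fang-Lai-Song-Weinkove \cite{FLSW} settled it for surfaces. The first theorem of \cite{LS} settles it in general.

\begin{theo}[Li-Shi]\label{theo:1}
Suppose that $c_1(M)<0$, and that some K\"ahler forms $\oo\in-\pi c_1(M)$ and $\chi\in[\chi_0]$ satisfy
\begin{equation}\label{eq:weak}
nc(\oo)\,\chi^{n-1}-(n-1)\,\oo\wedge\chi^{n-2}\geq0.
\end{equation}
Then the $K$-energy of $[\chi_0]$ is proper.
\end{theo}

The second theorem involves Tian's $\al$-invariant. Write
$$\cH(M,\chi_0)=\Big\{\varphi\in C^\infty(M,\RR)\;\Big|\;\chi_\varphi=\chi_0+\pbp\varphi>0\Big\}.$$
Let $G\subset\Aut(M)$ be a compact group, possibly trivial, which preserves $[\chi_0]$. Let $\cH_G$ consist of those $\varphi\in\cH(M,\chi_0)$ for which $\chi_\varphi$ is $G$-invariant. When the reference metric is $G$-invariant, these are just the $G$-invariant potentials. Put
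$$\al_{M,G}([\chi_0])=\sup\Big\{\al>0\;\Big|\;\sup_{\varphi\in\cH_G}\int_M e^{-\al(\varphi-\sup\varphi)}\chi_0^n<\infty\Big\}.$$
This number is positive by \cite{T1}. We write $\al_M([\chi_0])$ when $G$ is trivial.

\begin{theo}[Li-Shi]\label{theo:2}
Let $X$ be an extremal vector field of $[\chi_0]$ with $L_{\Im X}\chi_0=0$, and let $\te_X$ be its real potential with respect to $\chi_0$, normalized to have mean zero. Suppose that there is a constant $\ee$ with
\begin{enumerate}
\item[(1)] $0\leq\ee<\frac{n+1}{n}\al_{M,G}([\chi_0])$,
\item[(2)] $\pi c_1(M)<(\ee+\min\te_X)[\chi_0]$,
\item[(3)] $\displaystyle\Big(-n\frac{\pi c_1(M)\cdot[\chi_0]^{n-1}}{[\chi_0]^n}+\min\te_X+\ee\Big)[\chi_0]+(n-1)\pi c_1(M)>0$.
\end{enumerate}
Then the modified $K$-energy is proper on $\{\varphi\in\cH_G\;|\;(\Im X)\varphi=0\}$.
\end{theo}

Both theorems will be deduced from the following lower bound for the functional $\hat J_{\oo,\chi_0}$, whose definition is recalled in Section \ref{sec:1}.

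\begin{theo}[Song-Weinkove]\label{theo:J}
If K\"ahler forms $\oo$ and $\chi\in[\chi_0]$ satisfy (\ref{eq:cone}), then $\hat J_{\oo,\chi_0}$ is bounded from below on $\cH(M,\chi_0)$.
\end{theo}

The difficulty of Theorem \ref{theo:1} lies in Theorem \ref{theo:J}, which is quoted in \cite{LS} and proved here. The earlier proofs known to us first solve the $J$-equation $\oo\wedge\chi_\varphi^{n-1}=c\chi_\varphi^n$, by a flow \cite{SW,PT} or by the continuity method \cite{LSY,Sz}. This requires uniform $C^0$, $C^2$ and higher order estimates derived from (\ref{eq:cone}). They then show that the solution minimizes $\hat J$, using either convexity along $C^{1,1}$ geodesics, or uniqueness of the solution together with convergence of the flow.

Our proof omits both stages. We average the minimum of the potential over a family of small perturbations. If $\hat J$ is very negative at the initial time, this average grows linearly along the $J$-flow, which contradicts the conservation of the Monge-Amp\`ere energy. The only theorem on nonlinear equations that we use is Chen's long time existence of the flow \cite{Chen2}, which is also the starting point of \cite{SW}. It holds for every pair of K\"ahler classes and does not involve (\ref{eq:cone}).

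Our one estimate is of Alexandrov-Bakelman-Pucci type. This method was applied to the Calabi-Yau equation by B\l ocki \cite{Bl}, following Cheng-Yau. The observation that a subsolution bounds the Hessian on the contact set is due to Sz\'ekelyhidi \cite{Sz}, whose $C^0$ estimate is the closest precedent of our argument. See \cite{PT} for its parabolic version and \cite{FZ,Liu} for recent applications to the $J$-equation. We use the method in the form given by Brendle \cite{Br} for submanifolds of Euclidean space. What we add is to bound the error term by the dissipation of $\hat J$, so that the resulting constant does not depend on the initial potential. The passage from Theorem \ref{theo:J} to Theorem \ref{theo:1} is that of \cite{LSY,LS}, and is included for completeness.

For Theorem \ref{theo:2}, Li-Shi introduce a modified $J$-flow and repeat the whole existence theory for it. We find that this can be avoided. Conditions (1)--(3) already make the ordinary $K$-energy proper, so that $X=0$.

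Section \ref{sec:1} contains the proofs of Theorems \ref{theo:J} and \ref{theo:1}, and Section \ref{sec:2} contains that of Theorem \ref{theo:2}.

\section{Proof of Theorem \ref{theo:1}}\label{sec:1}

\subsection{The $K$-energy and the $\hat J$ functional}

We begin with standard facts, for which see \cite{Chen1,SW,T2}. Let $V=\int_M\chi_0^n/n!$. For a closed real $(1,1)$-form $\oo$, define $c=c(\oo)$ as in (\ref{eq:cone}) and put $\La_\chi\oo=n\,\oo\wedge\chi^{n-1}/\chi^n$. The functionals $E$, $\hat J_\oo=\hat J_{\oo,\chi_0}$ and the $K$-energy $\mu$ vanish at $\varphi=0$, and along any smooth path in $\cH(M,\chi_0)$ they satisfy
$$
\frac{dE}{dt}=\int_M\dot\varphi\,\frac{\chi_\varphi^n}{n!},\qquad
\frac{d\hat J_\oo}{dt}=\int_M\dot\varphi\,(\La_{\chi_\varphi}\oo-nc)\frac{\chi_\varphi^n}{n!},\qquad
\frac{d\mu}{dt}=-\int_M\dot\varphi\,(R(\chi_\varphi)-\underline R)\frac{\chi_\varphi^n}{n!}.
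$$
Here $R$ is the scalar curvature and $\underline R$ is its mean. Integrating along the path $t\varphi$, $0\leq t\leq1$, we find
\begin{equation}\label{eq:trivial}
V\min\varphi\leq E(\varphi)\leq V\max\varphi,\qquad
\hat J_\oo(\varphi)\geq-ncV\osc\varphi\quad\text{if }\oo>0.
\end{equation}
For the second inequality, note that $\hat J_\oo$ is unchanged by adding constants, so we may take $\min\varphi=0$ and drop the term $\La_{\chi_{t\varphi}}\oo$.

The Aubin-Yau functionals
$$I(\varphi)=\int_M\varphi\,\frac{\chi_0^n-\chi_\varphi^n}{n!},\qquad J(\varphi)=\int_M\varphi\,\frac{\chi_0^n}{n!}-E(\varphi)$$
satisfy $0\leq\frac1nJ\leq I-J\leq\frac n{n+1}I$. A functional is proper if it is bounded from below by an increasing function of $J$ that tends to $+\infty$. In particular, a lower bound $a(I-J)-C$ with $a>0$ implies properness.

The functional $\hat J_\oo$ is linear in $\oo$. Differentiating and integrating by parts, one checks that
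\begin{equation}\label{eq:linear}
\hat J_{\chi_0}=I-J,\qquad \hat J_{\pbp v}(\varphi)=\int_M v\,\frac{\chi_\varphi^n-\chi_0^n}{n!}.
\end{equation}
The last expression is bounded independently of $\varphi$. Thus $\hat J_\oo$ depends only on $[\oo]$, up to a bounded error. Finally, with $\Ric(\chi_0)\in\pi c_1(M)$, the Chen-Tian formula reads
\begin{equation}\label{eq:CT}
\mu(\varphi)=\int_M\log\frac{\chi_\varphi^n}{\chi_0^n}\,\frac{\chi_\varphi^n}{n!}+\hat J_{-\Ric(\chi_0)}(\varphi).
\end{equation}

We shall use the first part of the main theorem of \cite{Chen2}, with time rescaled. Its proof needs only the maximum principle and the Evans-Krylov theorem on finite time intervals.

\begin{theo}[Chen]\label{theo:Chen}
For any K\"ahler forms $\oo,\chi_0$ and any $\varphi_0\in\cH(M,\chi_0)$, the $J$-flow
\begin{equation}\label{eq:flow}
\dot\varphi_t=nc-\La_{\chi_{\varphi_t}}\oo
\end{equation}
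starting from $\varphi_0$ has a smooth solution in $\cH(M,\chi_0)$ for all $t\geq0$.
\end{theo}

\subsection{The lower bound of $\hat J$}

Assume (\ref{eq:cone}). As a function of the metric $\chi_\varphi$, the functional $\hat J_\oo$ changes by a constant when the reference metric is changed. Hence in this subsection we may take $\chi_0=\chi$. By compactness there is $\delta\in(0,\frac12)$ such that
\begin{equation}\label{eq:delta}
(n-1)\,\oo\wedge\chi_0^{n-2}\leq(1-\delta)(nc-2\delta)\,\chi_0^{n-1}.
\end{equation}
Fix a smooth embedding $M\subset\RR^N$, and for $p\in\RR^N$ put $h_p(x)=\langle p,x\rangle$. Choose a closed ball $B\subset\RR^N$ centered at the origin, so small that on $M$ we have
$$|h_p|\leq1,\qquad \pbp h_p\geq-\delta\chi_0\qquad\text{for all }p\in B.$$
We write $dp$ for Lebesgue measure, scaled so that $B$ has measure one.

For $\varphi\in\cH(M,\chi_0)$, let $x_p$ be a minimum point of $\varphi-h_p$. Wherever the Lipschitz function $p\mapsto\min(\varphi-h_p)$ is differentiable, its gradient equals $-x_p$. So $x_p$ is unique for almost every $p$, and depends measurably on $p$.

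\begin{lem}\label{lem:key}
There are constants $\kappa,C>0$ such that, for every $\varphi\in\cH(M,\chi_0)$, the function $f=nc-\La_{\chi_\varphi}\oo$ satisfies
\begin{equation}\label{eq:key}
\int_Bf(x_p)\,dp\geq\delta-Ce^{\kappa\hat J_\oo(\varphi)}\Big(1+\int_Mf^2\,\frac{\chi_\varphi^n}{n!}\Big).
\end{equation}
\end{lem}

\begin{proof}
All constants below are independent of $\varphi$. Let $S$ be the compact set of points $x\in M$ such that $f(x)\leq\delta$ and $x$ minimizes $\varphi-h_p$ for some $p\in B$. We first show that
\begin{equation}\label{eq:S}
(1-\delta)\chi_0\leq\chi_\varphi\leq C\chi_0\qquad\text{on }S.
\end{equation}
The lower bound holds because $\pbp\varphi\geq\pbp h_p$ at a minimum point. For the upper bound, choose coordinates at $x\in S$ in which $\chi_0$ is the identity and $\chi_\varphi$ is diagonal, with entries $\la_i\geq1-\delta$. Let $a_i>0$ be the diagonal entries of $\oo$. Wedging (\ref{eq:delta}) with $\sqrt{-1}\,dz^k\wedge d\bar z^k$ gives $\sum_{i\neq k}a_i\leq(1-\delta)(nc-2\delta)$. Since $f(x)\leq\delta$,
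$$nc-\delta\leq\sum_i\frac{a_i}{\la_i}\leq nc-2\delta+\frac{a_k}{\la_k}.$$
Hence $\la_k\leq a_k/\delta$ for each $k$, which proves (\ref{eq:S}).

Next we apply the area formula. Let $\nabla$ refer to the metric induced from $\RR^N$, and let $\mathrm{II}$ be the second fundamental form. On the normal bundle of $M$ define
$$\Phi:T^\perp M\to\RR^N,\qquad\Phi(x,y)=\nabla\varphi(x)+y.$$
Its differential is the identity along the fibres, and its derivative along $M$ has tangential part $\nabla^2\varphi-\langle\mathrm{II},y\rangle$. For $p=\Phi(x,y)$ we have $\nabla^2h_p=\langle\mathrm{II},y\rangle$ at $x$, so
$$\det D\Phi(x,y)=\det\nabla^2(\varphi-h_p)(x).$$
Let $\Gamma$ be the compact set of those $(x,y)$ for which $x\in S$, $p=\Phi(x,y)\in B$, and $x$ minimizes $\varphi-h_p$. At such a minimum point the real Hessian of $\varphi-h_p$ is nonnegative and does not depend on the connection. Its trace with respect to $\chi_0$ is $4\La_{\chi_0}\pbp(\varphi-h_p)$, which is bounded above by (\ref{eq:S}). Therefore $|\det D\Phi|\leq C$ on $\Gamma$. Also $|y|\leq|p|$ is bounded on $\Gamma$.

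If $p\in B$ and $f(x_p)\leq\delta$, then $y=p-\nabla\varphi(x_p)$ is normal to $M$, and $(x_p,y)$ is a point of $\Gamma$ which $\Phi$ maps to $p$. Thus the area formula gives
\begin{equation}\label{eq:area}
\int_B\big(\delta-f(x_p)\big)_+\,dp\leq C\int_\Gamma\big(\delta-f(x)\big)\,|\det D\Phi|\,dy\,dx\leq C\int_S(\delta-f)\,\chi_0^n.
\end{equation}

It remains to bound the volume of $S$. Since $|h_p|\leq1$, we have $\varphi\leq\min\varphi+2$ on $S$. Fix $0<\al<\al_M([\chi_0])$ and put $\kappa=\al/(2ncV)$. By (\ref{eq:trivial}),
$$\int_S\chi_0^n\leq e^{\al(2-\osc\varphi)}\int_Me^{-\al(\varphi-\sup\varphi)}\chi_0^n\leq Ce^{-\al\osc\varphi}\leq Ce^{2\kappa\hat J_\oo(\varphi)}.$$
As $\chi_0^n\leq2^n\chi_\varphi^n$ on $S$, the Cauchy-Schwarz inequality yields
$$\int_S(\delta-f)\,\chi_0^n\leq Ce^{\kappa\hat J_\oo(\varphi)}\Big(\int_M(\delta-f)^2\chi_\varphi^n\Big)^{1/2}\leq Ce^{\kappa\hat J_\oo(\varphi)}\Big(1+\int_Mf^2\,\frac{\chi_\varphi^n}{n!}\Big).$$
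Together with (\ref{eq:area}), this proves (\ref{eq:key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:J}]
Let $\varphi_t$ solve (\ref{eq:flow}) with an arbitrary initial value $\varphi_0\in\cH(M,\chi_0)$, and put $j(t)=\hat J_\oo(\varphi_t)$. By the definitions of $\hat J_\oo$, $E$ and $c$,
$$j'(t)=-\int_M\dot\varphi_t^{\,2}\,\frac{\chi_{\varphi_t}^n}{n!}\leq0,\qquad\frac d{dt}E(\varphi_t)=0.$$
The second identity and (\ref{eq:trivial}) show that $\min\varphi_t\leq\max\varphi_0$ for all $t$.

The function $m(t,p)=\min_M(\varphi_t-h_p)$ is Lipschitz on $[0,T]\times B$. If $x$ minimizes $\varphi_t-h_p$, then $m(s,p)\leq\varphi_s(x)-h_p(x)$ for all $s$, with equality at $s=t$. Hence $\partial_tm(t,p)=\dot\varphi_t(x)$ whenever $t>0$ and the derivative exists. We apply Lemma \ref{lem:key} to $\varphi_t$, for which $f=\dot\varphi_t$, and integrate in time:
\begin{align*}
\osc\varphi_0+2&\geq\int_B\big(m(T,p)-m(0,p)\big)\,dp\\
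&\geq\delta T-C\int_0^Te^{\kappa j(t)}\big(1-j'(t)\big)\,dt\\
&\geq\delta T-C\Big(T+\frac1\kappa\Big)e^{\kappa j(0)}.
\end{align*}
Dividing by $T$ and letting $T\to\infty$, we obtain $Ce^{\kappa j(0)}\geq\delta$, that is,
$$\hat J_\oo(\varphi_0)\geq\frac1\kappa\log\frac\delta C.$$
The constants $\delta,\kappa,C$ do not depend on $\varphi_0$, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{theo:1}}

We return to an arbitrary reference metric $\chi_0$. The next deduction follows \cite{LSY}, and its entropy estimate is Tian's \cite{T2}.

\begin{cor}\label{cor:K}
Let $\eta<\frac{n+1}n\al_{M,G}([\chi_0])$ be a real number. Suppose that K\"ahler forms $\oo\in\eta[\chi_0]-\pi c_1(M)$ and $\chi\in[\chi_0]$ satisfy (\ref{eq:cone}). Then $\mu\geq a(I-J)-C$ on $\cH_G$ for some $a,C>0$.
\end{cor}

\begin{proof}
Since $-\Ric(\chi_0)$ is cohomologous to $\oo-\eta\chi_0$, Theorem \ref{theo:J} and (\ref{eq:linear}) give
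$$\hat J_{-\Ric(\chi_0)}\geq-\eta(I-J)-C.$$
Choose $0<\al<\al_{M,G}([\chi_0])$ with $a:=\frac{n+1}n\al-\eta>0$. For $\varphi\in\cH_G$ we have
$$\int_M\exp\Big(\al(\sup\varphi-\varphi)-\log\frac{\chi_\varphi^n}{\chi_0^n}\Big)\frac{\chi_\varphi^n}{n!\,V}\leq C.$$
By Jensen's inequality,
$$\int_M\log\frac{\chi_\varphi^n}{\chi_0^n}\,\frac{\chi_\varphi^n}{n!}\geq\al\int_M(\sup\varphi-\varphi)\frac{\chi_\varphi^n}{n!}-C\geq\al I-C\geq\frac{n+1}n\al\,(I-J)-C.$$
Now insert the two estimates into (\ref{eq:CT}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:1}]
Fix $0<\eta<\frac{n+1}n\al_M([\chi_0])$ and write $c=c(\oo)$. The K\"ahler form $\oo+\eta\chi$ lies in $\eta[\chi_0]-\pi c_1(M)$, and $c(\oo+\eta\chi)=c+\eta$. By (\ref{eq:weak}),
$$n(c+\eta)\chi^{n-1}-(n-1)(\oo+\eta\chi)\wedge\chi^{n-2}\geq\eta\,\chi^{n-1}>0.$$
So Corollary \ref{cor:K} applies with $G$ trivial.
\end{proof}

\section{Proof of Theorem \ref{theo:2}}\label{sec:2}

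\subsection{The extremal vector field and the modified $K$-energy}

For a K\"ahler metric $\chi\in[\chi_0]$, let $P(\chi)$ be the finite dimensional space of complex valued functions $u$ of mean zero for which $Y=\chi^{i\bar j}u_{\bar j}\,\partial_i$ is holomorphic. We call $u=\te_Y(\chi)$ the potential of $Y$. It satisfies $L_Y\chi=\pbp u$. The space of such vector fields and the Futaki invariant
$$\Fut(Y)=\int_M\te_Y(\chi)\,(R(\chi)-\underline R)\frac{\chi^n}{n!}$$
do not depend on the choice of $\chi\in[\chi_0]$, see \cite{Ca,Fu}. An extremal vector field $X$ represents $\Fut$ with respect to the Futaki-Mabuchi bilinear form on a maximal reductive subalgebra containing $X$, see \cite{FM}. We only need the resulting identity
\begin{equation}\label{eq:FM}
\Fut(X)=\int_M\te_X^2\,\frac{\chi_0^n}{n!},
\end{equation}
where $\te_X=\te_X(\chi_0)$ is real because $L_{\Im X}\chi_0=0$. The modified $K$-energy of an $\Im X$-invariant potential is
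$$\tilde\mu(\varphi)=\mu(\varphi)+\int_0^1\!\!\int_M\varphi\,\te_X(\chi_{t\varphi})\frac{\chi_{t\varphi}^n}{n!}\,dt.$$

The next lemma is a form of Mabuchi's observation that the $K$-energy integrates the Futaki invariant \cite{Ma}.

\begin{lem}\label{lem:X}
If $\mu$ is bounded from below on $\cH_G$, then $X=0$.
\end{lem}

\begin{proof}
By averaging, choose a $G$-invariant metric $\chi=\chi_\psi$ in $[\chi_0]$. Let $u$ be the $L^2(\chi^n)$-orthogonal projection of $R(\chi)-\underline R$ onto $P(\chi)$, and let $Y$ be the vector field with potential $u$. Since $G$ acts by holomorphic isometries of $\chi$, both $u$ and $Y$ are $G$-invariant. The flow $\sigma_t$ of $\Re Y$ is therefore holomorphic and commutes with $G$. The functions
$$\varphi_t=\psi+\int_0^t\sigma_s^*(\Re u)\,ds$$
satisfy $\chi_{\varphi_t}=\sigma_t^*\chi$, so they belong to $\cH_G$. Changing variables by $\sigma_t$, we get
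$$\frac d{dt}\mu(\varphi_t)=-\Re\int_Mu\,(R(\chi)-\underline R)\frac{\chi^n}{n!}=-\int_M|u|^2\,\frac{\chi^n}{n!}$$
for all $t$. The lower bound on $\mu$ forces $u=0$. Hence $\Fut$ vanishes identically, and (\ref{eq:FM}) gives $\te_X=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:2}}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Put $\eta=\ee+\min\te_X$. As $\te_X$ has mean zero, (1) gives $\eta\leq\ee<\frac{n+1}n\al_{M,G}([\chi_0])$. By (2) there is a K\"ahler form $\oo\in\eta[\chi_0]-\pi c_1(M)$, and
$$c=c(\oo)=\eta-\frac{\pi c_1(M)\cdot[\chi_0]^{n-1}}{[\chi_0]^n}>0.$$
The class in (3) is exactly $nc[\chi_0]-(n-1)[\oo]$. Take a K\"ahler form $\beta$ in this class and set
$$\chi=\frac{\beta+(n-1)\oo}{nc}.$$
Then $\chi$ is a K\"ahler form in $[\chi_0]$ with $nc\chi-(n-1)\oo=\beta>0$, so (\ref{eq:cone}) holds. By Corollary \ref{cor:K},
$$\mu\geq a(I-J)-C\geq-C\qquad\text{on }\cH_G$$
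for some $a>0$. Lemma \ref{lem:X} now shows that $X=0$. Therefore $\tilde\mu=\mu$, and this functional is proper on all of $\cH_G$.
\end{proof}

\end{document}
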